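\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}
\def\ep{\varepsilon}\def\p{\partial}\def\O{\Omega}\def\o{\omega}
\def\K{\mathbb K}\def\R{\mathbb R}\def\E{\mathcal E}\def\q{\mathfrak q}\def\h{\mathfrak h}
\def\II{\mathrm{II}}\def\I{\mathcal I}\def\B{\mathcal B}
\def\tr{\operatorname{tr}}\def\dist{\operatorname{dist}}\def\dv{\operatorname{div}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{A Rigorous Derivation of the Equations for a Free Poroelastic Plate with Large Swelling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quasi-static finite-strain Biot equations in a traction-free plate whose thickness $\ep$ tends to zero while its swelling stays of order one. Time is measured in Terzaghi's time of the midsurface. No viscosity or higher gradient is added. For any strength of the poroelastic coupling, the fluid content converges to the solution of a 2D nonlinear diffusion equation, the stress tends to zero, and the metric converges strongly to the conformal metric set by the fluid content. For moderate coupling we also identify the shape. If that metric has immersions of finite bending energy, the elastic energy is $O(\ep^2)$ and the midsurface approaches isometric immersions which are stable for a drained non-Euclidean Kirchhoff energy. The scaled strain, pressure and stress converge strongly. For arbitrary coupling and drained Poisson ratio at least $1/5$, the same holds provided the fluid content does not concentrate.

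\bigskip
{\bf AMS classcode} 35B25; 74B20; 74F10; 74K20; 76S05
\end{abstract}

\section{Introduction}

A thin plate which takes up fluid unevenly does not stay flat. Each material element grows by a factor fixed by its fluid content. The new lengths define a Riemannian metric on the midsurface, and the plate bends in order to realize it.

The mathematical justification of linear plate theory goes back to Ciarlet and Destuynder \cite{CD}. Large bending was treated by Friesecke, James and M\"uller \cite{FJM,FJM2}. Plates with a non-Euclidean stress-free metric were used to explain the gel experiments of Klein, Efrati and Sharon \cite{KES}. Their bending energy was obtained by $\Gamma$-convergence in \cite{LP,BLS}; see also \cite{ALL} for gels. These results are static, and the metric is a datum.

For poroelastic plates, Marciniak-Czochra and Mikeli\'c \cite{MM} derived the Biot-Kirchhoff-Love equations from the linear Biot system. Their result was extended to shells in \cite{MT} and to pore-scale models in \cite{Gahn,BHVZ}. All these works are linear in the strain.

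Gels and soft tissues swell far beyond the linear range, and the reduced models used for them are formal. In \cite{Pez} the metric is made to evolve by diffusion. Lucantonio, Tomassetti and DeSimone \cite{LTD} observe that models with prescribed growth contain no balance of fluid mass, and obtain a large-strain poroelastic plate from a kinematic ansatz. Nonlinear 3D models were analysed in \cite{LM} and, with viscosity and second gradients, in \cite{OL}. A nonlinear evolutionary plate limit was proved in \cite{FK} for second-grade viscoelastic bodies in the von K\'arm\'an range. We know of no rigorous plate limit in which swelling of order one is produced by the flow.

Our goal is to prove such a limit. Both the evolution law of the metric and the bending law are deduced from the 3D equations.

\section{Setting of the problem}

The plate occupies $\o_L\times(-\ell/2,\ell/2)$, where $\o_L\subset\R^2$ is a smooth bounded domain of size $L$, and $\ep=\ell/L\ll1$. The unknowns are the deformation $y$ and the fluid content $c$ per unit reference volume.

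\begin{table}[ht]\centering\footnotesize
\begin{tabular}{|l|l|}\hline
\emph{SYMBOL}&\emph{QUANTITY}\\\hline
$W$, $\K$& free energy, mobility (permeability over viscosity)\\
$P$, $p$& Piola stress, pore pressure\\
$\lambda$, $\Phi$, $m$& stretch, energy and mobility in free swelling\\
$G$, $\Lambda$, $K$& shear, drained Lam\'e and drained bulk moduli\\
$\alpha$, $M$& effective stress coefficient, Biot's modulus\\
$f$, $U$, $V$& net inflow by the faces, through-flow, lateral inflow\\\hline
\end{tabular}
\caption{\it Parameters and unknowns}
\end{table}

The finite-strain Biot equations \cite{Biot,Hong} read
\begin{equation}\label{biot}
\dv P=0,\quad \p_tc=\dv\big(\K(\nabla y,c)\nabla p\big),\quad P=\p_FW(\nabla y,c),\quad p=\p_cW(\nabla y,c).
\end{equation}
The whole boundary is traction-free and the fluid flux is prescribed on it.

There are two Terzaghi times, one built on $\ell$ and one built on $L$. The first is used in \cite{MM}. We take the second, on which fluid travels along the plate and the metric changes. The limit model has two parts. The fluid content $c^0(x',t)$ solves a scalar diffusion equation. The midsurface is an isometric immersion of $\lambda(c^0)^2I_2$ which is stable for a bending energy.

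The energy is not convex, so the shape can jump in time and $\p_ty$ cannot be estimated. We use the relative energy method \cite{Daf}. The obstacle is the work of the stress against the swelling, which is linear in the strain while the energy is quadratic. We overcome it in two steps. First, the mean stress vanishes, because by the Nash-Kuiper theorem a free sheet can take any metric; for static uses of this flexibility see \cite{CM,LP}. Second, reflecting the fluid content about its limit profile gives a monotonicity inequality which holds whichever shape the plate selects.

Section \ref{main} states the results. Section \ref{scal} contains the relative energy estimate and Section \ref{metric} the convergence of the metric. The shape and the stress are treated in Sections \ref{strong} and \ref{stress}. The Appendix computes the plate coefficients and some limit shapes.

\section{Main Results}\label{main}

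\subsection{Dimensionless equations}

We divide lengths by $L$, the energy and the mobility by typical values $G_0$ and $\K_0$, and time by $L^2/(\K_0G_0)$. The vertical variable is also divided by $\ep$. Thus $x=(x',x_3)\in\O=\o\times(-\frac12,\frac12)$, and the gradient becomes $\nabla_\ep=(\p_1,\p_2,\ep^{-1}\p_3)$.

We write $\av\cdot$ for the average in $x_3$, $\|\cdot\|$ and $\|\cdot\|_4$ for the $L^2$ and $L^4$ norms in space, and $A_{\rm tan}$ for the upper left $2\times2$ block of $A$. The positive constants $C,k_i$ do not depend on $\ep$ or $t$.

The material may depend smoothly on $x'\in\bar\o$. We do not display this dependence, and all hypotheses are uniform in it.

\begin{assumptions}\label{A1} Let $J$ be a compact interval.
\begin{enumerate}
\item[(a)] $W(RF,c)=W(FR,c)=W(F,c)$ for $R\in SO(3)$. The derivative $DW$ is Lipschitz, and $W$ is uniformly convex in $c$.
\item[(b)] There are smooth functions $\lambda>0$ and $\Phi$ on $J$ such that, for $b\in J$,
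\begin{align*}
W^b(F,c)&:=W(F,c)-\Phi(b)-\Phi'(b)(c-b)\\
&\ge k_0\big(\dist^2(F,\lambda(b)SO(3))+|c-b|^2\big)
\end{align*}
for all $(F,c)$, and $W^b(\lambda(b)I,b)=0$.
\item[(c)] $\K$ is symmetric, bounded, uniformly positive definite and Lipschitz. Moreover $\K(RF,c)=\K(F,c)$ and $\K(\lambda(b)I,b)=m(b)I$.
\item[(d)] $W$ and $\K$ are smooth near the states $(\lambda(b)I,b)$, $b\in J$.
\end{enumerate}
\end{assumptions}

Condition (b) says that free swelling is stable. It gives $\Phi(c)=\min_FW(F,c)$ on $J$. The global bounds exclude a blow-up of $W$ as $\det F\to0$, so a physical law has to be modified away from the stress-free states. The limit model depends only on a neighbourhood of these states. Examples are given in the Appendix.

The vertical flux equals $U\mp\ep f/2$ at $x_3=\pm\frac12$, and the lateral inflow is $V$. The flow equation becomes
\begin{equation}\label{flow}
(\p_tc,\zeta)+\int_\O\K(\nabla_\ep y,c)\nabla_\ep p\cdot\nabla_\ep\zeta=\ell_\ep(\zeta)\qquad\forall\zeta\in H^1(\O),
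\end{equation}
where
$$\ell_\ep(\zeta)=\int_\O\big(f\zeta+(\ep x_3f-U)\ep^{-1}\p_3\zeta\big)+\int_{\p\o\times(-\frac12,\frac12)}V\zeta .$$

We understand mechanical equilibrium as minimality at frozen fluid content. Put
$$\E(y,c)=\int_\O W(\nabla_\ep y,c),\qquad \E_*(c)=\inf_{y\in H^1(\O)^3}\E(y,c),\qquad\varrho=\E(y,c)-\E_*(c).$$
The infimum need not be attained, so we allow a tolerance $\kappa\ge0$. A {\bf $\kappa$-solution} is a pair
$$y\in L^\infty(0,T;H^1(\O)^3),\qquad c\in L^\infty(0,T;L^2(\O))\cap H^1(0,T;H^1(\O)'),$$
with $c(0)=c_{in}$ and $p=\p_cW(\nabla_\ep y,c)\in L^2(0,T;H^1(\O))$, which satisfies (\ref{flow}), $\int_0^T\varrho\,dt\le\kappa$, and for a.e.\ $t$
\begin{equation}\label{energy}
\E(y(t),c(t))+\int_0^t\!\!\int_\O\K\nabla_\ep p\cdot\nabla_\ep p\le\E_*(c_{in})+\kappa+\int_0^t\ell_\ep(p).
\end{equation}
For $\kappa=0$ this is a weak solution of (\ref{biot}). The convergence theorems cover every such solution.

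\begin{assumptions}\label{A2}
The data $f,U,V,c_{in}$ are smooth and independent of $x_3$ and $\ep$. The problem
\begin{equation}\label{limit}
\begin{gathered}
\p_tc^0-\dv\big(m(c^0)\nabla p^0\big)=f,\qquad p^0=\Phi'(c^0)\quad\mbox{in }\o\times(0,T),\\
m(c^0)\nabla p^0\cdot n_{\p\o}=V\quad\mbox{on }\p\o\times(0,T),\qquad c^0(0)=c_{in},
\end{gathered}
\end{equation}
has a smooth solution on $\bar\o\times[0,T]$ with values in the interior of $J$.
\end{assumptions}

Problem (\ref{limit}) is uniformly parabolic. Every smooth function with values in the interior of $J$ solves it for suitable data. Assumptions \ref{A1} and \ref{A2} are in force from now on.

\subsection{Existence for the $\ep$-problem}

\begin{proposition}\label{exist}
For every $\ep>0$ and every $\kappa>0$ there is a $\kappa$-solution.
\end{proposition}

\begin{proof}
We use the undrained splitting, cf.\ \cite{MW}. Constants in this proof may depend on $\ep$.

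First freeze $y$, and solve (\ref{flow}) from a time $s_0$ by the implicit Euler scheme, with $\K$ taken at the previous step. The map $\p_cW(F,\cdot)$ is increasing and bi-Lipschitz, so each step is a strongly monotone problem for $p\in H^1(\O)$. Convexity in $c$ gives the discrete energy inequality. Since $|\ell_\ep(p)|\le C\|p\|_{H^1}$ and $\|p\|^2\le C(C+\E)$, Gronwall's lemma bounds $c$ in $L^\infty L^2$, $p$ in $L^2H^1$ and the discrete time derivative in $L^2(H^1)'$.

A subsequence $c_j$ then converges to some $c$, weakly in $L^2$ and uniformly in time in $(H^1)'$. Hence $\iint(p_j-\p_cW(\nabla_\ep y,c))(c_j-c)\to0$, and uniform convexity gives $c_j\to c$ strongly in $L^2$. The limit solves (\ref{flow}). By lower semicontinuity,
\begin{equation}\label{frozen}
\E(y,c(t))+\int_s^t\!\!\int_\O\K\nabla_\ep p\cdot\nabla_\ep p\le\E(y,c(s))+\int_s^t\ell_\ep(p)
\end{equation}
for $s=s_0$ and for a.e.\ $s$, and for all $t\ge s$.

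Now let $t_n=n\tau$. At time $t_n$ choose $y_n$ with $\E_n:=\E(y_n,c(t_n))\le\E_*(c(t_n))+\tau$ and, if $n\ge1$, with $\E_n\le\E(y_{n-1},c(t_n))$. Solve the frozen problem with $y=y_n$ on $(t_n,t_{n+1})$. Summing (\ref{frozen}) gives (\ref{energy}) for $\tau\le\kappa$, and the same bounds as before, uniformly in $\tau$. For a.e.\ $t\in(t_n,t_{n+1})$, uniform convexity and (\ref{frozen}) give
\begin{align*}
C^{-1}\|c(t)-c(t_n)\|^2&\le\E_n-\E(y_n,c(t))+\int_\O p(t)\,(c(t)-c(t_n))\\
&\le\E_n-\E_{n+1}+\int_{t_n}^{t_{n+1}}|\ell_\ep(p)|+\|p(t)\|_{H^1}\int_{t_n}^{t_{n+1}}\|\p_tc\|_{(H^1)'} .
\end{align*}
Integrated in $t$ and summed over $n$, the right side is $O(\tau)$. Both $\E(y_n,\cdot)$ and $\E_*$ are Lipschitz on bounded sets of $L^2$, so $\varrho(t)\le\tau+C\|c(t)-c(t_n)\|$. Therefore $\int_0^T\varrho\le C\tau^{1/2}\le\kappa$ for small $\tau$.
\end{proof}

\subsection{Convergence results}

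Let $(y^\ep,c^\ep)$ be $\kappa_\ep$-solutions, with $F^\ep=\nabla_\ep y^\ep$, stress $P^\ep$ and pressure $p^\ep$. From now on $\lambda$, $m$ and the moduli below are evaluated at $b=c^0(x',t)$, and $\pi=-U/m$.

\begin{theorem}\label{th1}{\bf (Convergence of the fluid content and of the metric)}
If $\kappa_\ep\to0$, then
$$\operatorname*{ess\,sup}_{0<t<T}\int_\O\Big(|c^\ep-c^0|^2+|(F^\ep)^TF^\ep-\lambda^2I|+|P^\ep|^2+|p^\ep-p^0|^2\Big)\to0,$$
and $\nabla_\ep p^\ep\to(\nabla p^0,\pi)$ in $L^2(\O\times(0,T))$.
\end{theorem}
\begin{proof} This follows from Proposition \ref{Hzero}. \end{proof}

Theorem \ref{th1} restricts neither the coupling nor the metric. To describe the shape we need the Hessian of $W$ at $\Theta=(\lambda I,c^0)$. By isotropy it has Biot's form
$$\q(A,\gamma)=2G|\operatorname{sym}A|^2+\Lambda(\tr A)^2+M(\gamma-\alpha\tr A)^2 ,$$
with $G$, $M$ and $K=\Lambda+\frac23G$ positive. We denote the associated bilinear form by $\q[\cdot,\cdot]$, and set
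$$\Lambda_2=\frac{2G\Lambda}{\Lambda+2G},\qquad a=\frac{2G\alpha}{\Lambda+2G},\qquad S=\frac1M+\frac{\alpha^2}{\Lambda+2G}.$$
These are the coefficients of the linear plate in \cite{MM}.

Let $\I(t)=\{z\in H^2(\o)^3:(\nabla z)^T\nabla z=\lambda^2I_2\}$. For $z\in\I(t)$ put $n_z=\lambda^{-2}\p_1z\times\p_2z$ and $\II_z=(\nabla z)^T\nabla n_z$. The drained bending energy is
$$\B_t(z)=\frac1{24}\int_\o\Big(2G|\II_z|^2+\Lambda_2(\tr\II_z)^2-2a\pi\tr\II_z\Big).$$
We call $y\in\I(t)$ a {\bf stable shape} if
\begin{equation}\label{stable}
\B_t(y)\le\B_t(z)+\frac1{24}\int_\o\frac{a^2}S(\tr\II_z-\tr\II_y)^2\qquad\forall z\in\I(t).
\end{equation}
The last term is the extra cost of changing the curvature before the fluid can cross the thickness. Minimizers of $\B_t$ are stable, and stable shapes are critical along every $C^1$ path in $\I(t)$. A stability condition of this form also appears in \cite{MS}.

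Write $(F^\ep,c^\ep)=\big(R^\ep(\lambda I+\ep A^\ep),\,c^0+\ep\gamma^\ep\big)$, where $R^\ep(x)$ is a rotation nearest to $F^\ep(x)$. Then $A^\ep$ is symmetric, and $X^\ep=(A^\ep,\gamma^\ep)$ is the scaled state. To $z\in\I(t)$ we associate $Y_z=(A_z,\gamma_z)$ and $\sigma_z$ by
\begin{gather*}
A_z=\operatorname{diag}\Big(\II_z,\frac{\alpha\pi-\Lambda\tr\II_z}{\Lambda+2G}\Big),\qquad\gamma_z=S\pi+a\tr\II_z,\\
\sigma_z=2G\,\II_z+(\Lambda_2\tr\II_z-a\pi)I_2 .
\end{gather*}

Let $B(t)=\inf_{\I(t)}\|\II_z\|^2\in[0,\infty]$, which is lower semicontinuous in $t$. Let $M_*$ be the Lipschitz constant of $\p_cW$ in $c$. We use one of two conditions.
\begin{enumerate}
\item[(C1)] {\it Moderate coupling.} There is $\theta<1$ such that $\theta W^b(F,c)\ge\frac14M_*(c-b)^2$ for all $F$, $c$ and $b\in J$.
\item[(C2)] {\it No concentration.} $2S\Phi''>1$ on $J$, and for every $\delta>0$
$$\ep^{-2}\int_0^T\!\!\int_{\{|c^\ep-c^0|>\delta\}}|c^\ep-c^0|^2\to0 .$$
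\end{enumerate}

\begin{theorem}\label{th2}{\bf (Convergence of the shape and of the pressure)}
Let $\kappa_\ep=o(\ep^2)$ and $B(0)+\int_0^TB\,dt<\infty$. Suppose (C1) or (C2). Then:
\begin{enumerate}
\item[(i)] $X^\ep$ is bounded in $L^2(\O\times(0,T))$, that is, the relative energy is $O(\ep^2)$.
\item[(ii)] $\av{\gamma^\ep}\to0$ and $(p^\ep-p^0)/\ep\to x_3\pi$ in $L^2(\O\times(0,T))$.
\item[(iii)] Every sequence $\ep\to0$ has a subsequence with the following property for a.e.\ $t$. The maps $y^\ep(t)$, normalized to have mean zero, are relatively compact in $H^1(\O)^3$. Every cluster point $y$ is a stable shape. Along any subsequence converging to $y$,
$$F^\ep(t)\to(\nabla y\,|\,\lambda n_y),\qquad X^\ep(t)\to x_3Y_y\qquad\mbox{strongly in }L^2(\O).$$
\end{enumerate}
\end{theorem}
\begin{proof} See Proposition \ref{final}. \end{proof}

\begin{theorem}\label{th3}{\bf (Convergence of Biot's stress)}
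Along the subsequences in Theorem \ref{th2}(iii), $P^\ep(t)/\ep\to x_3(\lambda^{-1}\nabla y\,\sigma_y\,|\,0)$ strongly in $L^2(\O)$.
\end{theorem}
\begin{proof} See Section \ref{stress}. \end{proof}

\begin{remark}\rm
The integrability of $B$ is necessary for (i), by Lemma \ref{expand} and Fatou's lemma. Stable shapes need not be unique, so subsequences are needed in (iii).
\end{remark}

\begin{remark}\rm
Condition (C1) concerns the material only. Its linearization is $\alpha^2M<K$: the undrained bulk modulus is less than twice the drained one. Hydrogels violate it. The inequality in (C2) holds for every $M$ once the drained Poisson ratio is at least $1/5$. The second part of (C2), however, is a hypothesis on the solutions, and we do not prove it for strong coupling. It is close to necessary, since (iii) excludes concentration at almost every time.
\end{remark}

\begin{remark}\rm
The storage coefficient of (\ref{limit}) is $1/\Phi''=S+a^2/(G+\Lambda_2)$. For a plane pressure wave, the linear stretching equations of \cite{MM} give the smaller value $S+a^2/(2G+\Lambda_2)$. Bending thus relaxes a membrane stress which the linear plate retains.
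\end{remark}

\section{The scaled problem for the differences}\label{scal}

We drop the index $\ep$ where no confusion can arise, and write $W^b$ with $b=c^0(x',t)$. Set
\begin{gather*}
d=c-c^0,\qquad p^a=p^0+\ep x_3\pi,\qquad q=p-p^a,\qquad D=\|\nabla_\ep q\|^2,\\
H=H(y,c)=\int_\O W^b(\nabla_\ep y,c),\qquad s=\int_\O\frac{\p_t\lambda}\lambda\,P:F .
\end{gather*}
By Assumptions \ref{A1}, $H$ is comparable to $\ep^2\|X\|^2$, and
\begin{equation}\label{basic}
\|P\|^2+\|p-p^0\|^2+\|\K-mI\|^2\le CH,\qquad|s|\le C(H^{1/2}+H).
\end{equation}
For $w\in H^1(\O)^3$ we have $-\varrho\le\E(y+w,c)-\E(y,c)\le\int P:\nabla_\ep w+C\|\nabla_\ep w\|^2$. Scaling $w$ gives
\begin{equation}\label{EL}
\Big|\int_\O P:\nabla_\ep w\Big|\le C\varrho^{1/2}\|\nabla_\ep w\| .
\end{equation}

Subtracting the weak form of (\ref{limit}) from (\ref{flow}), and using $m\pi=-U$, we obtain
\begin{equation}\label{diff}
\begin{gathered}
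(\p_td,\zeta)+\int_\O(\K\nabla_\ep q+r)\cdot\nabla_\ep\zeta=0\qquad\forall\zeta\in H^1(\O),\\
r=(\K-mI)\nabla_\ep p^a+\ep x_3(m\nabla\pi,-f).
\end{gathered}
\end{equation}

\begin{proposition}\label{rel}
Let $H_0=\E_*(c_{in})+\kappa-\int_\o\Phi(c_{in})$. For $t\le T$,
\begin{equation}\label{relen}
\operatorname*{ess\,sup}_{(0,t)}H+\int_0^tD\le C\Big(H_0+\ep^2+\int_0^t|s|\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $H-\ep\int x_3\pi d=\E-\int\Phi(c^0)-\int p^ad$. By (\ref{flow}), inequality (\ref{energy}) reads $\E(t)\le\E_*(c_{in})+\kappa+\int_0^t(\p_tc,p)$. Since $\p_tp^0=\Phi''\p_tc^0$, it follows that
\begin{align*}
H(t)-\ep\int_\O x_3\pi d\le H_0+\int_0^t\Big[(\p_td,q)&+\int_\O\p_tc^0\,(p-p^0-\Phi''d)\\
&-\ep\int_\O x_3\p_t\pi\,d\Big].
\end{align*}
By (\ref{diff}) and (\ref{basic}), $(\p_td,q)\le-D/C+C(H+\ep^2)$.

Differentiating $DW(\lambda(b)I,b)=(0,\Phi'(b))$ in $b$ gives $\q[(\lambda'I,1),(A,\gamma)]=\Phi''\gamma$. Near $\Theta$, and up to quadratic terms, $p-p^0=\ep\q[X,(0,1)]$ and $P:F=\ep\lambda\q[X,(I,0)]$. Hence
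$$\Big|p-p^0-\Phi''d+\frac{\lambda'}\lambda P:F\Big|\le CW^b(F,c).$$
This bound also holds where $\ep|X|$ is not small, because $DW$ grows linearly. So the second term in the bracket equals $-s+O(H)$. The terms with the factor $\ep$ are handled by Young's inequality, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Convergence of the fluid content and of the metric as $\ep\to0$}\label{metric}

We use the theorem of Nash and Kuiper \cite{Nash,Kuiper} in this form: every smooth Riemannian metric on a closed disc, hence on $\bar\o$, has a $C^1$ isometric immersion into $\R^3$.

\begin{lemma}\label{NK}
Let $F^\ep=\nabla_\ep y^\ep$ and $c^\ep$ be bounded in $L^2(\O)$, and let $\varrho\to0$. Then $\int_\O\zeta P^\ep:F^\ep\to0$ for every $\zeta\in C^1(\bar\o)$.
\end{lemma}

\begin{proof}
Normalize $y^\ep$ to have mean zero. Along a subsequence, $y^\ep\to y(x')$ in $L^2$ with $y\in H^1(\o)^3$, and the first two columns of $\av{P^\ep}$ converge weakly to some $\bar P$. By (\ref{EL}) with $w=\zeta y^\ep$,
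$$\int_\O\zeta P^\ep:F^\ep\to-\int_\o\bar P:(y\otimes\nabla\zeta).$$
It suffices to prove $\bar P=0$.

Take $z\in C^1(\bar\o)^3$ and $R\in C^1(\bar\o;SO(3))$, and compare $y^\ep$ with $z+R(y^\ep-y)$. The scaled gradient of this map is
$$R\big(F^\ep+(A\,|\,0)+o(1)\big)\quad\mbox{in }L^2,\qquad A=R^T\nabla z-\nabla y .$$
Let $L_0$ be the Lipschitz constant of $DW$. Frame indifference and $\varrho\to0$ give $\int_\o(\bar P:A+\frac{L_0}2|A|^2)\ge0$. Completing the square,
\begin{equation}\label{square}
\|R^T\nabla z-Q\|\ge\|\bar P\|/L_0,\qquad Q=\nabla y-\bar P/L_0 .
\end{equation}
This extends to every measurable $R$: write $R=\exp\Xi$ with $\Xi$ bounded and skew, and mollify $\Xi$.

Choose a smooth $Q_\delta$ with $\|Q_\delta-Q\|\le\delta$. Let $z$ be a $C^1$ isometric immersion of the metric $g=Q_\delta^TQ_\delta+\delta^2I_2$. Then $\nabla z=O\sqrt g$ and $Q_\delta=O'(Q_\delta^TQ_\delta)^{1/2}$, where $O$ and $O'$ are measurable $3\times2$ fields with orthonormal columns. There is a measurable rotation field with $R^TO=O'$. For it, the left side of (\ref{square}) is at most $C\delta$. Thus $\bar P=0$.
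\end{proof}

\begin{proposition}\label{Hzero}
If $\kappa_\ep\to0$, then $\operatorname{ess\,sup}_{(0,T)}H+\int_0^TD\to0$.
\end{proposition}

\begin{proof}
Let $z$ be a $C^1$ isometric immersion of $\lambda(c_{in})^2I_2$, and let $n'$ be a $C^1$ field uniformly close to its normal. Testing $\E_*(c_{in})$ with $z+\ep x_3\lambda n'$ shows that $H_0\to0$.

By (\ref{basic}), (\ref{relen}) and Gronwall's lemma, $H$ and $s$ are uniformly bounded. Every sequence has a subsequence along which $\varrho(t)\to0$ for a.e.\ $t$. Lemma \ref{NK} gives $s(t)\to0$ at these times, so $\int_0^T|s|\to0$. We conclude by (\ref{relen}).
\end{proof}

\section{Strong convergence at the bending order}\label{strong}

In this section the hypotheses of Theorem \ref{th2} hold and $\ep$ is small. Time is fixed until Proposition \ref{final}.

The rigidity theorem \cite[Theorem 3.1]{FJM} states that on a bounded Lipschitz domain there is, for each $u\in H^1$, a rotation $R$ with $\|\nabla u-R\|\le C\|\dist(\nabla u,SO(3))\|$. The constant is invariant under dilation and uniform for uniformly bi-Lipschitz domains. We apply it to $y$, divided by a local value of $\lambda$, on cells of the unscaled plate of diameter comparable to $\ep$. On each cell $\lambda$ varies by $O(\ep)$. Gluing the rotations by a partition of unity, as in \cite{FJM2,LP,BLS}, gives a matrix field $Q(x')$ with
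\begin{equation}\label{rigid}
\|F-\lambda Q\|^2+\ep^2\|\nabla Q\|^2\le C(H+\ep^2),\qquad|Q|+\ep|\nabla Q|\le C .
\end{equation}
The compactness statement in the next lemma, and the construction in Lemma \ref{recov}, follow the same papers.

\begin{lemma}\label{expand}
Let $(y^\ep,c^\ep)$ be any sequence with $H=O(\ep^2)$ and $\int y^\ep=0$. Along a subsequence, $y^\ep\to y\in\I(t)$ in $H^1$ and $F^\ep\to(\nabla y\,|\,\lambda n_y)$ in $L^2$, with $\|\II_y\|^2\le C\liminf\ep^{-2}H$. With $\hat X=(\hat A,\hat\gamma)=X^\ep-x_3Y_y$,
\begin{gather}
H=\frac{\ep^2}{24}\int_\o\q(Y_y)+\ep^2\int_\O x_3\pi\hat\gamma+\int_\O W^b(\Theta+\ep\hat X)+o(\ep^2),\label{exp1}\\
\int_\O W^b(\Theta+\ep\hat X)\ge\tfrac12k_0\ep^2\|\hat X\|^2-o(\ep^2).\label{exp2}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{rigid}), $Q$ is bounded in $H^1\cap L^\infty$. A subsequence converges in $L^2$ to an $H^1$ field of rotations. This gives the convergence of $y^\ep$ and $F^\ep$, and identifies the limit of $Q$ as $(\nabla y/\lambda\,|\,n_y)$.

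The field $\Sigma=(F-\lambda Q)/\ep$ is bounded in $L^2$, and $\p_3\Sigma e_j=\p_j(Fe_3)$ for $j=1,2$. Moreover
$$2\lambda A^\ep+\ep(A^\ep)^2=\ep^{-1}\lambda^2(Q^TQ-I)+2\lambda\operatorname{sym}(Q^T\Sigma)+\ep\Sigma^T\Sigma ,$$
and the first term on the right does not depend on $x_3$. Differentiate in $x_3$ and pass to the limit in distributions. Every weak limit $A$ of $A^\ep$ then satisfies
\begin{equation}\label{affine}
A_{\rm tan}=A^0(x')+x_3\II_y .
\end{equation}
This implies the bound on $\II_y$.

Put $Y=x_3Y_y$. Since $DW$ is Lipschitz and $W$ is smooth near $\Theta$,
\begin{multline*}
\big|W^b(\Theta+\ep Y+\ep\hat X)-W^b(\Theta+\ep Y)-W^b(\Theta+\ep\hat X)-\ep^2\q[Y,\hat X]\big|\\
\le C\ep^2|\hat X|\,|Y|\min(1,\ep|\hat X|+\ep|Y|).
\end{multline*}
The integral of the right side is $o(\ep^2)$, because $\hat X$ is bounded in $L^2$, $Y$ is a fixed $L^2$ function, and the minimum tends to zero in measure. By dominated convergence, $\ep^{-2}\int W^b(\Theta+\ep Y)\to\frac1{24}\int_\o\q(Y_y)$. By (\ref{bil}) in the Appendix, $\q[Y,\hat X]=x_3\sigma_y:\hat A_{\rm tan}+x_3\pi\hat\gamma$. The integral of the first term tends to zero by (\ref{affine}). This proves (\ref{exp1}).

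Finally, $\dist(\lambda I+\ep\hat A,\lambda SO(3))$ equals $\ep|\hat A|$ where $\ep|\hat A|\le\lambda$. On the remaining set it is at least $\ep|A^\ep|-\ep|Y|\ge\ep|\hat A|-2\ep|Y|$, and the measure of that set tends to zero. This gives (\ref{exp2}).
\end{proof}

\begin{lemma}\label{recov}
Let $z\in\I(t)$ and $A=\operatorname{diag}(\II_z,A_{33})$ with $A_{33}\in L^2(\o)$. There are $z^\ep\in H^1(\O)^3$ and rotation fields $\tilde R^\ep$, converging uniformly to $R_z=(\nabla z/\lambda\,|\,n_z)$, such that
$$\nabla_\ep z^\ep=\tilde R^\ep(\lambda I+\ep x_3A)+o(\ep)\quad\mbox{in }L^2 .$$
\end{lemma}

\begin{proof}
Choose smooth $u^\ep\to R_z(-\p_1\lambda,-\p_2\lambda,A_{33})^T$ in $L^2$, with $\ep\|\nabla u^\ep\|\to0$. Put $z^\ep=z+\ep x_3\lambda n_z+\frac12\ep^2x_3^2u^\ep$. Then $R_z^T\nabla_\ep z^\ep=\lambda I+\ep x_3(A+\Xi)+o(\ep)$, where $\Xi=e_3\otimes\nabla\lambda-\nabla\lambda\otimes e_3$. Take $\tilde R^\ep=R_z\exp(\ep x_3\Xi/\lambda)$.
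\end{proof}

We treat (C1) and (C2) together. Write $e^{>\delta}=e\,1_{\{|e|>\delta\}}$.
\begin{itemize}
\item Under (C1), put $M_\sharp=M_*$ and $\hat\varrho=\varrho$. All terms containing $e^{>\delta}$ below are then omitted.
\item Under (C2), put $M_\sharp=1/S$. By a diagonal argument choose $\delta_\ep\to0$, $\delta_\ep\ge\ep^{1/2}$, with $\int_0^T\|d^{>\delta_\ep}\|^2=o(\ep^2)$. Put $\hat\varrho=\varrho+\|d^{>\delta_\ep}\|^2$.
\end{itemize}
In both cases $\int_0^T\hat\varrho=o(\ep^2)$. There are also $\theta<1$ and $\delta_0>0$ such that, for all fields $\tilde F$ and $e$,
\begin{equation}\label{lower}
\int_\O M_\sharp e^2\le\theta\int_\O W^b(\tilde F,c^0+2e)+C\|e^{>\delta_0}\|^2 .
\end{equation}
Under (C1) this is the hypothesis. Under (C2) it follows from $W(\tilde F,\cdot)\ge\Phi$ on $J$, which gives $W^b(\tilde F,c^0+2e)\ge2\Phi''e^2-C|e|^3$ for small $|e|$.

The next lemma bounds the cost of adding fluid to an arbitrary state.

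\begin{lemma}\label{incr}
Let $(y,c)\in H^1(\O)^3\times L^2(\O)$, $e\in L^2(\O)$ and $0<\delta<1$. Put $\h=H(y,c)+\|e\|^2+\ep^2$. There is $w\in H^1(\O)^3$ with $\|\nabla_\ep w\|+\ep^{-1}\|w\|\le C\|e\|$ and
$$H(y+w,c+e)\le H(y,c)+\int_\O\Big(P:\nabla_\ep w+(p-p^0)e+\tfrac12M_\sharp e^2\Big)+\mathcal R .$$
Under (C1), $\mathcal R=0$. Under (C2), $\mathcal R\le C(\delta^{1/2}+\ep)\h+C\|e^{>\delta}\|\h^{1/2}$.
\end{lemma}

\begin{proof}
Under (C1) take $w=0$. Under (C2) put $e'=e-e^{>\delta}$ and $\beta=\alpha/(S(\Lambda+2G))$. Then
$$(\Lambda+2G)\beta^2+M(1-\alpha\beta)^2=1/S,\qquad\|e'\|_4^2\le\delta\h^{1/2}.$$
Extend $\beta e'$ by zero to the slab $\R^2\times(-\frac12,\frac12)$. Solve $\dv_\ep\nabla_\ep\varphi=\beta e'$ there, with $\varphi=0$ on the faces. The $W^{2,j}$ estimate for the Dirichlet Laplacian in a slab of unit thickness gives, after scaling,
$$\|\nabla_\ep^2\varphi\|_{L^j}+\ep^{-1}\|\nabla_\ep\varphi\|_{L^j}\le C\|e'\|_{L^j},\qquad j=2,4 .$$
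The function $|\nabla_\ep^2\varphi|^2-(\tr\nabla_\ep^2\varphi)^2$ is the divergence of $\nabla_\ep^2\varphi\,\nabla_\ep\varphi-(\tr\nabla_\ep^2\varphi)\nabla_\ep\varphi$, whose normal component vanishes on the faces. Extend $G$ to a positive Lipschitz function on $\R^2$ and integrate by parts. With $X_1=(\nabla_\ep^2\varphi,e')$ we get
$$\int_\O\q(X_1)\le\int_\O e^2/S+C\ep\|e\|^2 .$$

Take $w=Q\nabla_\ep\varphi$, with $Q$ from (\ref{rigid}). It satisfies the stated bounds. Let $R$ be the rotation nearest to $F$. The fields $Q-R$ and $\ep\nabla Q$ are bounded, and are $O(\h^{1/2})$ in $L^2$. So they are $O(\h^{1/4})$ in $L^4$. By H\"older's inequality, $(R^T\nabla_\ep w,e)=X_1+X_2$ with
$$\|X_2\|\le C\delta^{1/2}\h^{1/2}+\|e^{>\delta}\| .$$

Expand $W$ at $(R^TF,c)=\Theta+\ep X$ in the direction $X_1$. The remainder beyond first order differs from $\frac12\q(X_1)$ by at most $C|X_1|^2(\ep|X|+|X_1|)$. The integral of this is at most $C\|X_1\|_4^2\h^{1/2}\le C\delta\h$. Adding $X_2$ changes the remainder by at most $C|X_2|(|X_1|+|X_2|)$. This proves the lemma.
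\end{proof}

We now introduce
$$\Pi=\int_\o\av q\av d,\qquad N=\|\av d\|^2+\|\av{\K-mI}\|^2+\|\K-mI\|_4^4+s^2 .$$
Since $\K$ and $H$ are bounded, (\ref{basic}) gives $N\le CH$. Poincar\'e's inequality in $x_3$ gives
\begin{equation}\label{poinc}
\Big|\int_\O qe-\Pi\Big|\le\ep D^{1/2}\|e\|\qquad\mbox{whenever }\av e=\av d .
\end{equation}

\begin{proposition}\label{crude}
$\ k_1H\le\Pi+C\big(\ep^2(1+B+D)+\hat\varrho\big)$.
\end{proposition}

\begin{proof}
We may suppose $B<\infty$. Choose $z\in\I(t)$ with $\|\II_z\|^2\le B+1$, and put $z^\ep=z+\ep x_3\lambda n_z$. Then $H(z^\ep,c^0)\le C\ep^2(1+B)$. Let $\mathcal R'$ denote any quantity which, for every $\eta>0$ and all small $\ep$, is at most $\eta H+C_\eta(\ep^2(1+B+D)+\hat\varrho)$.

Apply Lemma \ref{incr} at $(z^\ep,c^0)$ with $e=d$ and $\delta=\delta_\ep$. The resulting state has fluid content $c$, so it competes with $y$. Hence
\begin{equation}\label{c1}
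H\le\tfrac12\int M_\sharp d^2+\mathcal R' .
\end{equation}
Apply the lemma again at $(y,c)$ with $e=d$. By (\ref{EL}), (\ref{poinc}) and (\ref{c1}),
$$H(y+w,c^0+2d)\le\Pi+\int M_\sharp d^2+\mathcal R' .$$
By (\ref{lower}), $(1-\theta)H(y+w,c^0+2d)\le\Pi+\mathcal R'$. The left side is at least $4k_0(1-\theta)\|d\|^2$. Insert this bound in (\ref{c1}) and take $\eta$ small.
\end{proof}

Next we repeat the reflection about the bending profile of the limit shape. This removes the term of order $\ep^2$.

\begin{proposition}\label{sharp}
Suppose that, at a fixed time and along a sequence, $H=O(\ep^2)$, $\hat\varrho=o(\ep^2)$ and $D\to0$. Let $y$ and $\hat X$ be given by Lemma \ref{expand}. Then
\begin{equation}\label{sh}
\ep^2\|\hat X\|^2+N\le C\,\Pi+o(\ep^2),
\end{equation}
with $C$ independent of the time and of the sequence. If moreover $\Pi\le o(\ep^2)$, then $X^\ep\to x_3Y_y$ in $L^2$ and $y$ is a stable shape.
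\end{proposition}

\begin{proof}
Put $e=\ep\hat\gamma=d-\ep x_3\gamma_y$, so that $\av e=\av d$. Under (C2),
$$\|e^{>2\delta_\ep}\|\le2\|d^{>\delta_\ep}\|+2\ep\|\gamma_y1_{\{|\gamma_y|>\ep^{-1/2}\}}\|=o(\ep).$$
So the remainder in Lemma \ref{incr}, with $\delta=2\delta_\ep$, is $o(\ep^2)$ in both applications below. Write $I_y=\frac{\ep^2}{24}\int_\o\q(Y_y)$.

{\it Step 1.} Take $z^\ep$ from Lemma \ref{recov} with $z=y$ and $A=A_y$. The state $(z^\ep,c^0+\ep x_3\gamma_y)$ has relative energy $I_y+o(\ep^2)$. By (\ref{bil}), its pressure is $p^0+\ep x_3\pi+o(\ep)$ and its stress is $\ep x_3(\lambda^{-1}\nabla y\,\sigma_y\,|\,0)+o(\ep)$ in $L^2$.

Apply Lemma \ref{incr} at this state. The in-plane gradient of $w/\ep$ is bounded in $L^2$ and $w/\ep\to0$, so this gradient tends weakly to zero. The stress term is therefore $o(\ep^2)$. The new state has fluid content $c^\ep$, and $\varrho=o(\ep^2)$. Hence
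\begin{equation}\label{s1}
H\le I_y+\ep\int x_3\pi e+\tfrac12\int M_\sharp e^2+o(\ep^2).
\end{equation}
Comparison with (\ref{exp1}) and (\ref{exp2}) gives $\ep^2\|\hat X\|^2\le C\|e\|^2+o(\ep^2)$.

{\it Step 2.} Apply Lemma \ref{incr} at $(y^\ep,c^\ep)$, where $p-p^0=q+\ep x_3\pi$. By (\ref{EL}), (\ref{poinc}) and (\ref{s1}),
$$H(y^\ep+w,c^\ep+e)\le I_y+2\ep\int x_3\pi e+\int M_\sharp e^2+\Pi+o(\ep^2).$$
The new sequence has relative energy $O(\ep^2)$ and the same limit $y$. Its deviation from $x_3Y_y$ has the form $\hat X'=(\hat A',2\hat\gamma)$. When we apply (\ref{exp1}) to it, the first two terms on the right cancel, and
$$\int W^b(\Theta+\ep\hat X')\le\int M_\sharp e^2+\Pi+o(\ep^2).$$
Now (\ref{lower}) yields $4k_0(1-\theta)\|e\|^2\le\Pi+o(\ep^2)$. With Step 1, this bounds $\ep^2\|\hat X\|^2$ as claimed.

{\it Step 3.} We show $N\le C\ep^2\|\hat X\|^2+o(\ep^2)$. For $\av d=\av e$ this is clear. By frame indifference,
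$$\K(F,c)=\K(\Theta+\ep x_3Y_y)+O(\min(1,\ep|\hat X|)).$$
By dominated convergence, $\K(\Theta+\ep x_3Y_y)-mI$ equals $\ep x_3D\K(\Theta)Y_y+o(\ep)$ in $L^2$, and the fourth power of its $L^4$ norm is $o(\ep^2)$. The linear term has zero average in $x_3$. This handles both terms containing $\K$.

Similarly, $P:F=\ep\lambda x_3\tr\sigma_y+O(\ep|\hat X|)+o(\ep)$ in $L^1$. Thus $|s|\le C\ep\|\hat X\|+o(\ep)$, and (\ref{sh}) is proved.

{\it Step 4.} If $\Pi\le o(\ep^2)$, then $\hat X\to0$. Take any $z$ and $A$ as in Lemma \ref{recov}. Dividing $H(y^\ep,c^\ep)\le H(z^\ep,c^\ep)+\varrho$ by $\ep^2$ and passing to the limit gives
$$\int_\o\q(Y_y)\le\int_\o\q(A,\gamma_y).$$
Minimize over $A_{33}$. By (\ref{q2}), the result is (\ref{stable}).
\end{proof}

\begin{proposition}\label{final}
We have $\int_0^T(N+|\Pi|)\,dt=o(\ep^2)$, and the assertions of Theorem \ref{th2} hold.
\end{proposition}

\begin{proof}
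{\it Step 1.} Fix a small $k_2>0$ and put $\eta_\ep=\ep^{-2}(k_2N-\Pi)^+$. We claim that $\int_0^T\eta_\ep\to0$. By Proposition \ref{crude} and $N\le CH$,
\begin{equation}\label{dom}
\ep^{-2}(k_2N-\Pi)\le C(1+B+D+\ep^{-2}\hat\varrho)-\tfrac12k_1\ep^{-2}H .
\end{equation}
Both $D$ and $\ep^{-2}\hat\varrho$ tend to zero in $L^1(0,T)$, so $\eta_\ep$ is uniformly integrable. Pass to a subsequence along which they tend to zero a.e. Fix such a time, with $B(t)<\infty$. If $\eta_\ep(t)$ stayed away from zero along a subsequence, (\ref{dom}) would give $H=O(\ep^2)$ there. This contradicts (\ref{sh}). The claim follows from Vitali's theorem.

{\it Step 2.} By (\ref{diff}), $\av d$ has mean zero. Let $\psi(x',t)$ be the solution with mean zero of $-\dv(m\nabla\psi)=\av d$ with homogeneous Neumann condition. Put $Z=\int_\o m|\nabla\psi|^2$. Testing (\ref{diff}) with $\psi$ gives
$$\tfrac12Z'+\Pi=-\tfrac12\int_\o\p_tm|\nabla\psi|^2-\int_\O(\K-mI)(\nabla_\ep p^a+\nabla_\ep q)\cdot\nabla_\ep\psi .$$
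The field $\nabla_\ep p^a$ is independent of $x_3$ up to $O(\ep)$. Its term is therefore at most $C(N^{1/2}+\ep H^{1/2})Z^{1/2}$.

Elliptic regularity and Ladyzhenskaya's inequality in the plane give $\|\nabla\psi\|_4\le CZ^{1/4}\|\av d\|^{1/2}$. So the term with $q$ is at most $CN^{1/2}Z^{1/4}D^{1/2}$. Consequently
\begin{equation}\label{Z}
\tfrac12Z'+\Pi\le\tfrac12k_2N+C(Z+Z^{1/2}D+\ep^2H).
\end{equation}

{\it Step 3.} Since $B(0)<\infty$, we have $H_0=O(\ep^2)$. Then (\ref{relen}) gives $\int_0^tD\le C(\ep^2+\int_0^tN^{1/2})$. Put $u(t)=\max_{[0,t]}Z+\int_0^tN$, so that $u(0)=0$. By (\ref{Z}), Step 1 and Proposition \ref{Hzero},
$$u(t)\le C\int_0^tu+Cu(t)^{1/2}\Big(\ep^2+\int_0^tN^{1/2}\Big)+o(\ep^2).$$
If $u(t_0)=o(\ep^2)$ and $t=t_0+\tau$, this implies
$$u(t)\le C(\tau+\tau^{1/2})u(t)+o(\ep)\,u(t)^{1/2}+o(\ep^2).$$
For a small $\tau$, independent of $t_0$ and $\ep$, we get $u(t)=o(\ep^2)$. After finitely many steps, $u(T)=o(\ep^2)$. Integrating (\ref{Z}) now gives $\int_0^T\Pi\le o(\ep^2)$. Since $\Pi\ge-\ep^2\eta_\ep$, we obtain $\int_0^T|\Pi|=o(\ep^2)$.

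{\it Step 4.} By Proposition \ref{crude}, $\ep^{-2}H$ is uniformly integrable on $(0,T)$. This proves (i). The bound on $N$ proves the first part of (ii).

Choose a subsequence along which $\ep^{-2}\Pi$, $\ep^{-2}\hat\varrho$ and $D$ tend to zero for a.e.\ $t$. For a.e.\ $t$ we then have $H=O(\ep^2)$, and Lemma \ref{expand} and Proposition \ref{sharp} give (iii).

Finally, $X^\ep\to x_3Y_y$ and (\ref{bil}) imply $(p^\ep-p^0)/\ep\to x_3\pi$ in $L^2(\O)$, whatever the cluster point $y$. Uniform integrability of $\ep^{-2}H$ and (\ref{basic}) complete the proof of (ii).
\end{proof}

\section{Convergence of the poroelastic stress}\label{stress}

By frame indifference, $P^\ep=R^\ep\,\p_FW(\Theta+\ep X^\ep)$. The function $\p_FW$ is Lipschitz, vanishes at $\Theta$ and is differentiable there. So $X^\ep\to x_3Y_y$ and (\ref{bil}) give
$$\ep^{-1}\p_FW(\Theta+\ep X^\ep)\to x_3\operatorname{diag}(\sigma_y,0)\quad\mbox{in }L^2(\O).$$
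The rotations $R^\ep$ converge in measure to $(\nabla y/\lambda\,|\,n_y)$. This proves Theorem \ref{th3}. In particular, Kirchhoff's plane stress hypothesis remains valid at large swelling.

\section{Appendix: Plate coefficients and examples}

\paragraph{Coefficients.} The pair $Y_z$ solves
$$M(\gamma-\alpha\tr A)=\pi,\qquad 2GA_{33}+\Lambda\tr A=\alpha\pi,\qquad A_{\rm tan}=\II_z .$$
Hence, for every symmetric $A$ and every $\gamma$,
\begin{equation}\label{bil}
\q[Y_z,(A,\gamma)]=\sigma_z:A_{\rm tan}+\pi\gamma .
\end{equation}
The same two equations, with $\pi$ regarded as an unknown, give
\begin{equation}\label{q2}
\min_{A_{33}}\q\big(\operatorname{diag}(\II_z,A_{33}),\gamma\big)=2G|\II_z|^2+\Lambda_2(\tr\II_z)^2+\frac1S(\gamma-a\tr\II_z)^2 .
\end{equation}
For $\gamma=\gamma_z$ the minimum is $\q(Y_z)$. For $\gamma=\gamma_y$ the last term is $S^{-1}\big(S\pi+a(\tr\II_y-\tr\II_z)\big)^2$, and expanding it leads to (\ref{stable}).

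From $\Phi''=\min_A\q(A,1)$ we get
$$\frac1{\Phi''}=\frac1M+\frac{\alpha^2}K=S+\frac{a^2}{G+\Lambda_2}.$$
Thus $2S\Phi''>1$ is equivalent to $a^2/S<G+\Lambda_2$. It holds for every $M$ if $K\ge\frac43G$, that is, if the drained Poisson ratio is at least $1/5$. It also follows from (C1), which gives $1/S\le M\le M_*<2\Phi''$.

\paragraph{Energies.} Let $W_0$ be smooth, isotropic and frame indifferent, with bounded second derivatives, $W_0(I)=0$ and $W_0\ge k_0\dist^2(\cdot,SO(3))$.

Let $\lambda$ be smooth, bounded away from $0$ and $\infty$, with bounded first and second derivatives. Let $\chi$ be a cut-off equal to $1$ on a large interval. For large $\phi$,
$$W=\chi(|F|)\,W_0(F/\lambda(c))+(1-\chi(|F|))|F|^2+\tfrac12\phi c^2$$
satisfies the hypotheses on $W$ and (C1), for any $J$. The range of the swelling is arbitrary.

For strong coupling take Biot's energy $W_0(F)+\frac M2(c^2-2\vartheta(c)v(F)+v(F)^2)$. Here $v$ is a compactly supported invariant function equal to $\alpha(\det F-1)$ near $SO(3)$. The function $\vartheta$ is bounded, equals $c$ on a large interval, and has small second derivative. The hypotheses on $W$ hold for every $\alpha$ and $M$, with $J$ a neighbourhood of $0$.

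\paragraph{Shapes.} In the following cases (\ref{stable}) selects only global minimizers.

\begin{corollary}
Let $U=0$ in Theorem \ref{th2}. If $\I(t)$ contains a minimal surface, every stable shape at time $t$ is a minimal surface. If $\o$ is simply connected and $\lambda^2I_2$ has constant curvature $\mathcal K>0$, every stable shape lies on a sphere of radius $\mathcal K^{-1/2}$.
\end{corollary}

\begin{proof}
Gauss's equation $\det\II_z=\mathcal K\lambda^4$ holds on $\I(t)$, because the identity expressing $\p_{11}z\cdot\p_{22}z-|\p_{12}z|^2$ through the metric extends to $H^2$ by density. With $T_z=\tr\II_z$, inequality (\ref{stable}) becomes
$$\int_\o(2G+\Lambda_2)(T_y^2-T_z^2)\le\int_\o\frac{a^2}S(T_y-T_z)^2,\qquad\frac{a^2}S<2G+\Lambda_2 .$$
If $T_z=0$, this forces $T_y=0$.

In the second case $y$ is smooth, since $H^2$ isometric immersions of smooth positively curved metrics are smooth in the interior \cite[Theorem 2.1]{HV}. Also $T_y^2\ge4\mathcal K\lambda^4$, so $T_y$ has a fixed sign. Let $z$ be an isometric immersion into the sphere, with $T_z$ of the same sign. Then $T_z^2=4\mathcal K\lambda^4$ and $T_y^2-T_z^2\ge(T_y-T_z)^2$. Hence $T_y=T_z$, and every point of $y$ is umbilic.
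\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALL} V. Agostiniani, A. Lucantonio, D. Lu\v ci\'c, Heterogeneous elastic plates with in-plane modulation of the target curvature and applications to thin gel sheets, arXiv:1706.00629.
\bibitem{BLS} K. Bhattacharya, M. Lewicka, M. Sch\"affner, Plates with incompatible prestrain, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{Biot} M. A. Biot, Theory of finite deformations of porous solids, Indiana Univ. Math. J. 21 (1972).
\bibitem{BHVZ} M. Bu\v zan\v ci\'c, P. Hern\'andez-Llanos, I. Vel\v ci\'c, J. \v Zubrini\'c, Poroelastic plate model obtained by simultaneous homogenization and dimension reduction, arXiv:2403.16220.
\bibitem{CD} P. G. Ciarlet, P. Destuynder, A justification of the two-dimensional linear plate model, J. M\'ecanique 18 (1979).
\bibitem{CM} S. Conti, F. Maggi, Confining thin elastic sheets and folding paper, Arch. Ration. Mech. Anal. 187 (2008).
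\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Ration. Mech. Anal. 70 (1979).
\bibitem{FK} M. Friedrich, M. Kru\v z\'\i k, Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity, Arch. Ration. Mech. Anal. 238 (2020).
\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, Comm. Pure Appl. Math. 55 (2002).
\bibitem{FJM2} G. Friesecke, R. D. James, S. M\"uller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, Arch. Ration. Mech. Anal. 180 (2006).
\bibitem{Gahn} M. Gahn, Derivation of a Biot-plate-system for a thin poroelastic layer, arXiv:2403.04392.
\bibitem{Hong} W. Hong, X. Zhao, J. Zhou, Z. Suo, A theory of coupled diffusion and large deformation in polymeric gels, J. Mech. Phys. Solids 56 (2008).
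\bibitem{HV} P. Hornung, I. Vel\v ci\'c, Regularity of intrinsically convex $W^{2,2}$ surfaces and a derivation of a homogenized bending theory of convex shells, J. Math. Pures Appl. 115 (2018); arXiv:1506.02571.
\bibitem{KES} Y. Klein, E. Efrati, E. Sharon, Shaping of elastic sheets by prescription of non-Euclidean metrics, Science 315 (2007).
\bibitem{Kuiper} N. H. Kuiper, On $C^1$-isometric imbeddings I, II, Indag. Math. 17 (1955).
\bibitem{LM} M. Lewicka, P. B. Mucha, A local and global well-posedness results for the general stress-assisted diffusion systems, arXiv:1503.01728.
\bibitem{LP} M. Lewicka, M. R. Pakzad, Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics, ESAIM Control Optim. Calc. Var. 17 (2011).
\bibitem{LTD} A. Lucantonio, G. Tomassetti, A. DeSimone, Large-strain poroelastic plate theory for polymer gels with applications to swelling-induced morphing of composite plates, arXiv:1607.02528.
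\bibitem{MM} A. Marciniak-Czochra, A. Mikeli\'c, A rigorous derivation of the equations for the clamped Biot-Kirchhoff-Love poroelastic plate, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{MT} A. Mikeli\'c, J. Tamba\v ca, Derivation of a poroelastic flexural shell model, Multiscale Model. Simul. 14 (2016).
\bibitem{MW} A. Mikeli\'c, M. F. Wheeler, Convergence of iterative coupling for coupled flow and geomechanics, Comput. Geosci. 17 (2013).
\bibitem{MS} L. Minotti, G. Savar\'e, Viscous corrections of the time incremental minimization scheme and visco-energetic solutions to rate-independent evolution problems, Arch. Ration. Mech. Anal. 227 (2018).
\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954).
\bibitem{OL} W. J. M. van Oosterhout, M. Liero, Finite-strain poro-visco-elasticity with degenerate mobility, Z. Angew. Math. Mech. 104 (2024).
\bibitem{Pez} M. Pezzulla, S. A. Shillig, P. Nardinocchi, D. P. Holmes, Morphing of geometric composites via residual swelling, arXiv:1504.03010.
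\end{thebibliography}
\end{document}
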